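\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\NN}{\mathrm N}
\newcommand{\PP}{\mathrm P}
\newcommand{\OO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1 step:} #2\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title[Sweeping processes on Hilbert manifolds: a short proof]{A short proof of well-posedness for sweeping processes on Riemannian Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A60; 49J52; 58B20; 58C06}
\keywords{Sweeping process; Prox-regular set; Hilbert manifold; Catching-up algorithm}

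\begin{abstract}
In this note, we give a short proof of the theorem of Bernicot and Venel on the existence and uniqueness of perturbed sweeping processes by locally prox-regular sets in a Riemannian Hilbert manifold. One Taylor expansion of the squared distance in a chart turns the differential inclusion into a scalar inequality. This inequality gives the convergence of a catching-up scheme, the identification of its limit and the uniqueness. We use no curvature comparison, no projection theorem for prox-regular sets, no subdifferential calculus and no weak compactness. As a by-product, the hypothesis of locally bounded geometry disappears: the manifold only has to be complete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier results in Hilbert spaces}

Let $I:=[0,T]$. A point driven by a vector field $f$ and confined to a moving closed set $C(t)$ is described by
\begin{equation}\label{sys}
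\left\{
\begin{array}{ll}
f(t,x(t))-\dot x(t)\in \NN(C(t),x(t)) & \text{for a.e. } t\in I,\\[3pt]
x(t)\in C(t) & \text{for all } t\in I,\\[3pt]
x(0)=x_0,
\end{array}\right.
\end{equation}
where $\NN$ is the proximal normal cone. J.J.~Moreau \cite{Moreau} solved this problem for convex subsets of a Hilbert space and $f=0$ by his \emph{catching-up} algorithm, which projects the current position onto the next set. Convexity was later replaced by prox-regularity, notably by G.~Colombo and V.V.~Goncharov \cite{CG}, H.~Benabdellah \cite{Ben}, and M.~Bounkhel and L.~Thibault \cite{BT}. More recently, J.G.~Garrido and E.~Vilches \cite{GV} showed that approximate projections suffice in the algorithm.

\subsection{The problem on a Riemannian manifold}

Prox-regular subsets of Riemannian manifolds were introduced by S.~Hosseini and M.R.~Pouryayevali \cite{HP}. Then F.~Bernicot and J.~Venel \cite[Theorem 1.1]{BV} proved that \eqref{sys} is well-posed on a complete Riemannian Hilbert manifold with locally bounded geometry. This last hypothesis consists of bounds, on every bounded set, for the injectivity and convexity radii, the sectional curvature, and the derivatives of the exponential map and of its inverse. For a fixed set in finite dimension, A.~Hauswirth, S.~Bolognani and F.~D\"orfler \cite{HBD} treated metrics of low regularity by working in coordinates. For moving sets in arbitrary dimension, we know of no proof other than that of \cite{BV}.

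We prove the theorem of \cite{BV} in the following form, which does not require the geometric bounds.

\begin{thm}\label{thm:main}
Let $M$ be a connected and metrically complete Riemannian Hilbert manifold. Let $C(\cdot)$ be a Lipschitz set-valued map with nonempty, closed and locally prox-regular values (Assumption \ref{ass:C}), and let $f$ be bounded and locally Lipschitz (Assumption \ref{ass:f}). Then for every $x_0\in C(0)$, problem \eqref{sys} has exactly one solution in $W^{1,\infty}(I,M)$.
\end{thm}

\subsection{The simplifications and their sources}

The proof in \cite{BV} has four substantial parts. We keep the catching-up strategy and replace each of them by an elementary argument.

\begin{itemize}
\item Normal vectors are characterized there by means of curvature comparison. Here a single two-sided Taylor inequality is enough (Proposition \ref{prop:normal}).
\item The projection onto a prox-regular set is constructed there with Ekeland's principle and Clarke's calculus. We do without it. After an arbitrarily small change of $f$ at each time step, the point to be projected has a nearest point, whatever the closed set (Lemma \ref{lem:dense}).
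\item Two discrete solutions are compared there through a chain of parallel transports. We stay in one chart and insert each solution as a test point in the inequality satisfied by the other. The same computation gives uniqueness.
\item The limit is identified there by weak compactness and Mazur's lemma. We freeze the metric at the test point. The term containing the velocity then becomes an exact derivative, and uniform convergence suffices.
\end{itemize}

These devices have precedents, and our contribution lies in combining them. Viewing the manifold as a linear space with a variable inner product is the approach of \cite{HBD}, and variable quadratic forms are classical in oblique reflection problems \cite{LS}. In Hilbert spaces, normal inequalities with a distance term appear in \cite{BT}, and our scheme is a variant of the inexact one of \cite{GV}. Lemma \ref{lem:dense} is due to S.B.~Stechkin \cite{St}. The passage to the limit follows the idea of B\'enilan's integral solutions and of evolution variational inequalities (see \cite[Chapter 4]{AGS}); for integral formulations of prox-regular sweeping processes, see \cite{GV2}. No result of these works, or of \cite{BV}, is used without proof.

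\medskip

Section \ref{sec:def} contains the definitions and the textbook facts that we need. Section \ref{sec:tech} gives three technical statements, and Theorem \ref{thm:main} is proved in Section \ref{sec:sweep}.

\section{Definitions and reminders about Hilbert manifolds}\label{sec:def}

Throughout, $M$ is a smooth connected manifold modelled on a Hilbert space. It carries a smooth Riemannian metric $\langle\cdot,\cdot\rangle_x$, whose norm $|\cdot|_x$ defines the topology of $T_xM$. The Riemannian distance is $d$, and $(M,d)$ is assumed to be complete; the exponential map is then defined on all of $TM$. The space $W^{1,\infty}(I,M)$ consists of the Lipschitz curves. They are differentiable almost everywhere, since Lipschitz curves in a Hilbert space are.

We use the following standard facts on normal neighborhoods, valid on every Riemannian Hilbert manifold (see \cite[Chapter VIII, \S\S5--6]{Lang} or \cite[Chapter 1]{Kl}). \emph{Each point of $M$ has an open neighborhood $W$, with a number $\delta>0$, such that:}
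\begin{itemize}
\item \emph{for $x\in W$, $\exp_x$ is a diffeomorphism from $\{v: |v|_x<\delta\}$ onto the ball $\{m: d(x,m)<\delta\}$, this ball contains $W$, and $d(x,\exp_xv)=|v|_x$ for $|v|_x<\delta$;}
\item \emph{the map $(x,m)\mapsto \exp_x^{-1}(m)$, and hence $d^2$, is smooth on $W\times W$.}
\end{itemize}
They imply the usual formula for the gradient of $d(\cdot,m)^2$:
\begin{equation}\label{eq:grad}
\nabla_x\, d(x,m)^2=-2\exp_x^{-1}(m),\qquad x,m\in W.
\end{equation}
Indeed, let $v:=\exp_x^{-1}(m)$. If $v=0$, then $x$ minimizes $d(\cdot,m)^2$. Otherwise, the gradient of $d(\cdot,m)$ at $x$ has norm at most $1$, and its inner product with $v$ is $-|v|_x$ because $d(\exp_x(sv),m)=(1-s)|v|_x$ for $s\in[0,1]$. So this gradient is $-v/|v|_x$.

For $x,z\in W$, we write $L_{x\to z}$ for the parallel transport along the minimizing geodesic from $x$ to $z$. It only serves to express the hypothesis on $f$. The next definition is taken from \cite{BV}.

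\begin{df}\label{def:cone}
Let $C\subset M$ be nonempty and closed. Put $d_C(m):=\inf_{c\in C}d(m,c)$ and $\PP_C(m):=\{c\in C: d(m,c)=d_C(m)\}$. The proximal normal cone at $x\in C$ is
$$\NN(C,x):=\{v\in T_xM:\ x\in \PP_C(\exp_x(sv))\text{ for some } s>0\}.$$
We call $C$ $\eta$-prox-regular on $U\subset M$ if $x\in \PP_C(\exp_x(sv))$ for all $x\in C\cap U$, all unit vectors $v\in\NN(C,x)$ and all $s\in[0,\eta)$.
\end{df}

Everything below remains valid, word for word, if ``for some $s>0$'' is replaced by ``for all small $s>0$''.

\section{Technical preliminaries about normal vectors and nearest points}\label{sec:tech}

Fix $o\in M$, with $W$ and $\delta$ as above. Let $H:=T_oM$, with norm $|\cdot|:=|\cdot|_o$. We use $\exp_o$ to identify the balls of radius $\delta$ in $H$ and in $M$, so that
$$o=0\qquad\text{and}\qquad d(o,x)=|x|.$$
For $r<\delta$, the closed ball $B_r$ of center $o$ and radius $r$ is thus the same in $H$ and in $M$. Tangent vectors are identified with elements of $H$, and $x\mapsto\langle\cdot,\cdot\rangle_x$ becomes a smooth family of inner products on $H$.

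\begin{lem}\label{lem:chart}
For every small enough $r>0$, there is $\kappa>0$ such that for all $x,z\in B_r$ and $w,w'\in H$,
\begin{gather}
\tfrac12|w|\le |w|_x\le 2|w|,\qquad \tfrac12|z-x|\le d(x,z)\le 2|z-x|,\label{eq:equiv}\\
|\langle w,w'\rangle_x-\langle w,w'\rangle_z|\le \kappa|z-x|\,|w|\,|w'|,\label{eq:metric}\\
|L_{x\to z}w-w|\le\kappa|z-x|\,|w|.\label{eq:transport}
\end{gather}
Moreover, if $|v|_x\le r$ and $m:=\exp_xv$, then
\begin{equation}\label{eq:taylor}
\tfrac12|z-x|^2\ \le\ d(z,m)^2-d(x,m)^2+2\langle v,z-x\rangle_x\ \le\ 2|z-x|^2.
\end{equation}
\end{lem}

\begin{proof}
Take $r<\delta/2$ with $B_{2r}\subset W$. The second derivative of $d(y,m)^2$ with respect to $y\in H$ is continuous in $(y,m)$. At $(0,0)$ it is the quadratic form $2|\cdot|^2$, since $d(y,o)^2=|y|^2$. For small $r$, it therefore lies between $|\cdot|^2$ and $4|\cdot|^2$ on $B_{2r}\times B_{2r}$. As $\exp_xv\in B_{2r}$, Taylor's formula on the segment $[x,z]$ and \eqref{eq:grad} give \eqref{eq:taylor}. The case $v=0$ gives the second part of \eqref{eq:equiv}.

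By continuity at $o$, for small $r$ the first part of \eqref{eq:equiv} holds on $B_{2r}$, and the derivative of the metric and the Christoffel map $\Gamma$ are bounded there. This gives \eqref{eq:metric}. Finally, the minimizing geodesic $\gamma:[0,1]\to M$ from $x$ to $z$ stays in $B_{2r}$ and has speed $d(x,z)$. A parallel field $X$ along it has constant Riemannian norm and solves $\dot X=-\Gamma_\gamma(\dot\gamma,X)$. Integrating this equation gives \eqref{eq:transport}.
\end{proof}

The two halves of \eqref{eq:taylor} give the two nontrivial implications below. Intrinsic versions for test points $z\in C$ are in \cite{HP,BV}. It will be important that (ii) also allows $z\notin C$.

\begin{prop}\label{prop:normal}
Let $r$ be as in Lemma \ref{lem:chart}, and let $C$ be a closed set which is $\eta$-prox-regular on $B_r$ with $\eta>r$. For $x\in C$ with $d(o,x)<r$ and $v\in H$, the following are equivalent:
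\begin{enumerate}
\item[(i)] $v\in\NN(C,x)$;
\item[(ii)] $\langle v,z-x\rangle_x\le |v|_x\big(d_C(z)+|z-x|^2/r\big)$ for all $z\in B_r$;
\item[(iii)] there is $\Lambda\geq0$ such that $\langle v,z-x\rangle_x\le\Lambda|z-x|^2$ for all $z\in C\cap B_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). We may suppose $|v|_x=1$. For $m:=\exp_x(rv)$, prox-regularity gives $r=d(x,m)=d_C(m)\le d(z,m)+d_C(z)$. Hence
$$d(z,m)^2-d(x,m)^2\ge 2r\,(d(z,m)-r)\ge-2r\,d_C(z),$$
and the upper bound in \eqref{eq:taylor}, applied to $rv$, yields (ii). Clearly (ii) implies (iii).

Assume (iii). Take $s>0$ with $4s\Lambda\le1$ and $2s|v|_x\le r-|x|$, and put $m:=\exp_x(sv)$. If $z\in C\cap B_r$, the lower bound in \eqref{eq:taylor} gives
$$d(z,m)^2-d(x,m)^2\ge\big(\tfrac12-2s\Lambda\big)|z-x|^2\ge0.$$
If $z\in M\setminus B_r$, then $d(z,m)\ge r-|x|-s|v|_x\ge s|v|_x=d(x,m)$. So $x\in\PP_C(m)$, which proves (i).
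\end{proof}

The last tool is Stechkin's density lemma \cite{St}, which has nothing to do with prox-regularity and is trivial in finite dimension. We include a proof, by an iteration of the type used by J.M.~Borwein and D.~Preiss \cite{BP}.

\begin{lem}\label{lem:dense}
Let $S$ be a nonempty closed subset of a Hilbert space. The points having a nearest point in $S$ are dense in the space.
\end{lem}

\begin{proof}
Fix a point $a_0$ and $\lambda\in(0,1)$, and put $\lambda_n:=\lambda2^{-n}$. Choose inductively $c_n\in S$ and $a_{n+1}$ with
$$|c_n-a_n|^2\le\dist(a_n,S)^2+\lambda8^{-n},\qquad a_{n+1}:=(1-\lambda_n)a_n+\lambda_nc_n.$$
Expanding the squares, we find
\begin{align*}
\lambda_n|c_{n+1}-c_n|^2&=\big(|c_{n+1}-a_{n+1}|^2-|c_n-a_{n+1}|^2\big)\\
&\qquad+(1-\lambda_n)\big(|c_n-a_n|^2-|c_{n+1}-a_n|^2\big)\ \le\ 2\lambda8^{-n}.
\end{align*}
So $|c_{n+1}-c_n|\le2^{1-n}$, and $c_n$ converges to some $c\in S$. All the $c_n$, and by convexity all the $a_n$, lie within $R:=\dist(a_0,S)+5$ of $a_0$. Thus $|a_{n+1}-a_n|\le2R\lambda_n$, and $a_n$ converges to a point $a$ with $|a-a_0|\le4R\lambda$. In the limit, $|c-a|=\dist(a,S)$. Since $\lambda$ is arbitrary, the lemma follows.
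\end{proof}

\section{Well-posedness of the sweeping process}\label{sec:sweep}

\begin{ass}\label{ass:C}
The sets $C(t)\subset M$, $t\in I$, are nonempty and closed, and their Hausdorff distances satisfy $d_H(C(t),C(s))\le K|t-s|$. Each point of $M$ has a neighborhood $U$, with a number $\eta>0$, such that all the sets $C(t)$ are $\eta$-prox-regular on $U$.
\end{ass}

\begin{ass}\label{ass:f}
The field $f(t,x)\in T_xM$ satisfies $|f(t,x)|_x\le F$ on $I\times M$. Each point of $M$ has a neighborhood $U$, with a number $L_f$, such that
$$|L_{x\to z}f(t,x)-f(s,z)|_z\le L_f\big(|t-s|+d(x,z)\big),\qquad s,t\in I,\quad x,z\in U.$$
\end{ass}

The hypotheses on $C$ and $f$ in \cite[Section 4]{BV} are uniform on bounded sets, so they imply these two: take for $U$ a small ball.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By a \emph{solution} on a subinterval of $I$, we mean a Lipschitz curve satisfying the first two lines of \eqref{sys} there.

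The first three steps are local. Fix $t_0\in[0,T)$ and $o\in C(t_0)$, and use the chart of Section \ref{sec:tech} centered at $o$. Choose $r<\min(1,\eta)$ as in Lemma \ref{lem:chart}, so small that $B:=B_r$ lies in the neighborhoods of $o$ given by the two assumptions. Then Proposition \ref{prop:normal} applies to every $C(t)$. Moreover, by \eqref{eq:equiv}--\eqref{eq:transport}, with respect to the norm of $H$,
\begin{equation}\label{eq:lip}
\langle\cdot,\cdot\rangle_x,\ \ f(t,x)\ \text{ and }\ d_{C(t)}(x)\ \text{ are bounded and Lipschitz on } I\times B.
\end{equation}
Put
$$V:=4F+8K+12,$$
and note that $V$ does not depend on $(t_0,o)$. Let $J:=[t_0,t_0+\tau]\subset I$ with $0<V\tau<r$.

For $A>0$ and $\varepsilon\ge0$, we call \emph{$(A,\varepsilon)$-solution} an $A$-Lipschitz curve $x:J\to H$ such that $x(t_0)=o$, such that $|x(t)|<r$ and $d_{C(t)}(x(t))\le A\varepsilon$ on $J$, and such that for a.e. $t\in J$,
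\begin{equation}\label{eq:key}
\langle f(t,x(t))-\dot x(t),\,z-x(t)\rangle_{x(t)}\le A\big(|z-x(t)|^2+d_{C(t)}(z)+\varepsilon\big)\quad\forall z\in B.
\end{equation}

\step{First}{Approximate solutions.}
Let $n\ge1$, $h:=\tau/n\le 1$ and $t_k:=t_0+kh$. We build an $(A,h)$-solution, with $A$ independent of $n$.

Start from $p_0:=o$. Suppose that $k<n$ and that $p_k\in C(t_k)$ satisfies $|p_k|\le Vkh$. There is $c\in C(t_{k+1})$ with $d(p_k,c)\le(K+1)h$. Since $d(o,c)\le V\tau<r$, this point belongs to $S:=C(t_{k+1})\cap B$, which is a closed subset of $H$. Lemma \ref{lem:dense}, in the Hilbert space $(H,|\cdot|_{p_k})$, provides $u_k\in H$ such that
$$|u_k-f(t_k,p_k)|_{p_k}\le h\quad\text{and}\quad p_k+hu_k\text{ has a nearest point } p_{k+1}\text{ in } S.$$
Comparing $p_{k+1}$ with $c$ and using \eqref{eq:equiv}, we get
$$|p_{k+1}-p_k|_{p_k}\le 2h|u_k|_{p_k}+|c-p_k|_{p_k}\le 2(F+1)h+4(K+1)h=Vh/2.$$
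So $|p_{k+1}-p_k|\le Vh$ and $|p_{k+1}|\le V(k+1)h<r$, and the induction continues. Let $x^n$ be the piecewise affine curve with $x^n(t_k)=p_k$. It is $V$-Lipschitz, it satisfies $|x^n|\le V\tau<r$, and $d_{C(t)}(x^n(t))\le(2V+K)h$.

It remains to check \eqref{eq:key}. Put $w_k:=u_k-(p_{k+1}-p_k)/h$, so that $|w_k|_{p_k}\le V$. For $z\in S$, the nearest point property reads $|hw_k|_{p_k}\le|hw_k-(z-p_{k+1})|_{p_k}$, that is,
$$2h\langle w_k,z-p_{k+1}\rangle_{p_k}\le|z-p_{k+1}|_{p_k}^2 .$$
Define $v_k\in H$ by $\langle v_k,\cdot\rangle_{p_{k+1}}=\langle w_k,\cdot\rangle_{p_k}$. By \eqref{eq:equiv}, we have $|v_k|_{p_{k+1}}\le4V$, and $v_k$ satisfies condition (iii) of Proposition \ref{prop:normal} at $p_{k+1}$ with $\Lambda=2/h$. It therefore satisfies (ii), where the constant no longer depends on $h$:
$$\langle w_k,z-p_{k+1}\rangle_{p_k}\le4V\big(d_{C(t_{k+1})}(z)+|z-p_{k+1}|^2/r\big)\qquad\forall z\in B.$$
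For $t\in(t_k,t_{k+1})$ we have $w_k=u_k-\dot x^n(t)$. In the last inequality, replace $u_k$ by $f(t,x^n(t))$, both $p_k$ and $p_{k+1}$ by $x^n(t)$, and $t_{k+1}$ by $t$. Each of these quantities moves by $\OO(h)$. By \eqref{eq:lip}, so do the two sides, uniformly in $k$, $t$ and $z$. This gives \eqref{eq:key} with $\varepsilon=h$ and $A$ independent of $n$.

\step{Second}{A comparison estimate.}
We claim that any two $(A,\varepsilon)$-solutions $x$ and $y$ satisfy
\begin{equation}\label{eq:comp}
\sup_J|y-x|^2\lesssim\varepsilon,
\end{equation}
where the constants implied by $\lesssim$ may depend on $A$, but not on $\varepsilon$, $x$, $y$ or $t$.

Let $e:=y-x$. Write \eqref{eq:key} for $x$ with $z=y(t)$, and for $y$ with $z=x(t)$. Almost everywhere on $J$, this gives
$$\langle f(t,x)-\dot x,e\rangle_x\lesssim|e|^2+\varepsilon,\qquad \langle\dot y-f(t,y),e\rangle_y\lesssim|e|^2+\varepsilon.$$
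By \eqref{eq:lip}, the second left-hand side differs from $\langle\dot y-f(t,x),e\rangle_x$ by $\OO(|e|^2)$. Adding the two inequalities, we obtain $\langle\dot e,e\rangle_x\lesssim|e|^2+\varepsilon$. The Lipschitz function $E(t):=|e(t)|^2_{x(t)}$ vanishes at $t_0$, and by \eqref{eq:metric} and \eqref{eq:equiv},
$$\dot E\le2\langle\dot e,e\rangle_x+\kappa A|e|^2\lesssim E+\varepsilon\qquad\text{a.e. on } J.$$
Gronwall's lemma yields \eqref{eq:comp}.

\step{Third}{Local existence.}
For $n'\ge n$, both $x^n$ and $x^{n'}$ are $(A,\tau/n)$-solutions. By \eqref{eq:comp}, the sequence $(x^n)$ converges uniformly to a curve $x:J\to H$. This curve is $V$-Lipschitz, and it satisfies $x(t_0)=o$, $|x(t)|\le V\tau<r$ and $x(t)\in C(t)$.

Fix $z\in B$. By \eqref{eq:metric}, inequality \eqref{eq:key} for $x^n$ remains true with the inner product $\langle\cdot,\cdot\rangle_z$, provided $A$ is replaced by a larger constant $A'$ independent of $n$ and $z$. This inner product does not depend on time, so
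$$\langle-\dot x^n,z-x^n\rangle_z=\frac12\frac{d}{dt}|z-x^n|_z^2.$$
We integrate over $[t,t']\subset J$ and let $n\to\infty$. Uniform convergence gives
\begin{multline*}
\tfrac12|z-x(t')|_z^2-\tfrac12|z-x(t)|_z^2+\int_t^{t'}\langle f(s,x(s)),z-x(s)\rangle_z\,ds\\
\le A'\int_t^{t'}\big(|z-x(s)|^2+d_{C(s)}(z)\big)\,ds
\end{multline*}
for all $z\in B$ and all $t<t'$ in $J$. Both integrands are continuous. Let $t$ be an interior point of $J$ at which $x$ is differentiable. Dividing by $t'-t$ and letting $t'\downarrow t$, we get
$$\langle f(t,x(t))-\dot x(t),z-x(t)\rangle_z\le A'|z-x(t)|^2\qquad\forall z\in C(t)\cap B.$$
By \eqref{eq:metric} again, the same holds with the inner product at $x(t)$ and a larger constant. This is condition (iii) of Proposition \ref{prop:normal}, so $f(t,x(t))-\dot x(t)\in\NN(C(t),x(t))$. Thus $x$ is a solution on $J$ starting from $o$. By \eqref{eq:equiv}, it is $2V$-Lipschitz for $d$.

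\step{Fourth}{Uniqueness.}
Let $x$ and $y$ be solutions on $[0,b]\subset I$ starting from $x_0$, and let $[0,t_0]$ be the largest initial interval on which they agree. Suppose that $t_0<b$. Use the local setting above with $o:=x(t_0)$, and take $\tau$ so small that $J\subset[0,b]$ and that both curves stay at distance less than $r$ from $o$ on $J$. Their velocities are bounded, so by Proposition \ref{prop:normal}\,(ii) they are $(A,0)$-solutions for some $A$. Then \eqref{eq:comp} gives $x=y$ on $J$, contrary to the choice of $t_0$.

\step{Fifth}{Global existence.}
Let $b$ be the supremum of the times $t\in I$ such that there is a solution on $[0,t]$ which starts from $x_0$ and is $2V$-Lipschitz for $d$. By the third step, $b>0$. By uniqueness, these solutions define a single $2V$-Lipschitz curve $x$ on $[0,b)$. Since $M$ is complete, $x$ extends continuously to $[0,b]$. Moreover $x(b)\in C(b)$, because $(t,z)\mapsto d_{C(t)}(z)$ is continuous and $C(b)$ is closed. If we had $b<T$, the third step with $(t_0,o)=(b,x(b))$ would extend $x$ beyond $b$ with the same Lipschitz constant $2V$. Hence $b=T$, and $x$ solves \eqref{sys}.
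\end{proof}

\begin{rem}
The constant $V$ is crude, but the velocity bound $2F+K$ of \cite{BV} is easily recovered. At a time $t>0$ where $v:=f(t,x(t))-\dot x(t)$ is a normal vector, apply Proposition \ref{prop:normal}\,(ii) in the chart centered at $x(t)$, with $z=x(t-s)$. Since $d_{C(t)}(z)\le Ks$, dividing by $s\downarrow0$ gives $-\langle v,\dot x(t)\rangle_{x(t)}\le K|v|_{x(t)}$. Hence $|v|_{x(t)}^2\le(F+K)|v|_{x(t)}$, and so $|\dot x(t)|_{x(t)}\le2F+K$.
\end{rem}

\end{document}
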